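\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hawkes Tail Asymptotics for All Tail Indices]{Tail Asymptotics of Multivariate Hawkes Processes and Induced Population Processes for All Tail Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the tail behavior, at a fixed time, of the population and the intensity of a multivariate Hawkes process with power-law intensity jumps. All positive tail indices and all interaction graphs are allowed, and no stability condition is imposed. Karim, Laeven and Mandjes showed that the smallest upstream index is inherited when it lies in $(1,2)$. We show that this rule holds for all indices above one and that a different rule applies from one downwards: indices below one multiply along paths, and feedback through jumps of index one makes the tail index decay exponentially in time. We give a formula for the index and prove regular variation whenever it is positive. We also find the exact asymptotics, including constants, when the jumps have finite means, when no infinite-mean jump lies on a cycle, and when the jumps of index one connect all components.
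\end{abstract}

\maketitle

\section{Introduction}

In epidemics, aftershock sequences and information cascades, a small fraction of the events causes most of the subsequent activity. Hawkes processes \cite{H71} capture this feature through heavy-tailed intensity jumps, and these jumps need not have a finite mean. In Ogata's earthquake model \cite{O88}, for instance, exponentially distributed magnitudes give Pareto jumps whose index is the ratio of two empirical exponents. The index is one when the exponents coincide.

Karim, Laeven and Mandjes \cite{KLM} characterized the joint transform of a multivariate Hawkes population process $\bm Q(t)$ and its intensity $\bm\lambda(t)$ by a fixed-point equation, and used it to prove the following tail theorem \cite[Section 5.2]{KLM}. Suppose that the process is stable, that the jumps have asymptotically Pareto tails, and that the smallest index $\bar\gamma$ among the jumps that can influence component $i$ lies in $(1,2)$. Then $Q_i(t)$ and $\lambda_i(t)$ have asymptotically Pareto tails of index $\bar\gamma$. They remark that non-integer $\bar\gamma>2$ can be treated similarly.

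In this paper, we cover the whole range $\bar\gamma\in(0,\infty)$. For $\bar\gamma>1$ the tail index is $\bar\gamma$ (Theorem~\ref{thm:finite}). Our main result, Theorem~\ref{thm:main}, shows that for $\bar\gamma\le1$ it is
\[
\beta(t)=\min_{\pi}\Big(\prod_{e\in\pi}\min\{\gamma_e,1\}\Big)\exp\Big(-t\max_{K\cap\pi\neq\emptyset}\rho_K\Big).
\]
Here $\pi$ runs through the walks to component $i$ in the interaction graph, $\gamma_e$ is the index on edge $e$, and $\rho_K\in[0,\infty]$ is a rate attached to the communicating class $K$. The population can thus have a heavier tail than every jump in the model. The index can depend on time and on the scale of the jumps, and the dominant walk can change over time. Theorems~\ref{thm:forward} and~\ref{thm:critical} identify the slowly varying factor. In the simplest case, with one component, base rate $\mu$, jump tail $1/x$ and decay function $e^{-s}$, they give
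\begin{equation}\label{eq:intro}
\pp(Q(t)>x)\sim\frac{\mu\,e^{-\gamma_{\rm E}(1-e^{-t})}}{\Gamma(1-e^{-t})}\,(x\log x)^{-e^{-t}}
\end{equation}
for every distribution of the (positive) sojourn times, where $\gamma_{\rm E}$ is Euler's constant.

Our work touches three strands of the literature. First, heavy-tailed Hawkes processes have been studied under finite means. Fixed-time tails for indices in $(1,2)$ go back to \cite{KSBM} in one dimension, and \cite{BLM} treats sojourn-dependent excitation. Total cluster sizes are analyzed in \cite{AF,BCW}, and their hidden regular variation and the associated sample-path large deviations in \cite{BLWZ1,BLWZ2}. In these works rare events are caused by a bounded number of big jumps. Theorem~\ref{thm:finite} belongs to this strand.

Second, infinite means are classical for single-type Markov branching processes. Indices below one multiply from one Galton--Watson generation to the next; see \cite{D78}. Neveu's continuous-state process has stable marginals of index $e^{-t}$; see \cite{BL,FM}. The closest precedent for our time-dependent index is the work of M\"ohle and Vetter \cite{MV}, in which such an index appears for single-type Markov branching processes with offspring tails of index one. These results rest on iterating one generating function or on a scalar differential equation. We face a possibly reducible system of nonlinear Volterra equations with a different index on each edge. We obtain its logarithmic asymptotics by comparison arguments, and upgrade them to regular variation by applying Jensen's inequality along a random line of descent, a device in the spirit of the spine method \cite{LPP}.

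Third, infinite means can cause explosion; see \cite{SH} for the earthquake model and \cite{ADGO,K16} for age-dependent processes. Explosion enters here only as the boundary case $\beta(t)=0$, which we handle by the usual argument of summable waiting times.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:finite} and~\ref{sec:infinite} treat finite and infinite means, Section~\ref{sec:explicit} derives explicit asymptotics, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:concl} concludes. Three lemmas are proved in the Appendix.

\section{Model and Fixed-Point Representation}\label{sec:model}

\subsection{Definition and assumptions}
We use the cluster construction of \cite{HO74}, which requires no moment or stability condition. Let $[d]=\{1,\dots,d\}$.

\begin{definition}
The system is empty at time $0$. Immigrant events arrive in component $j\in[d]$ according to a Poisson process of rate $\mu_j>0$. An event in component $j$ at time $T$ carries a sojourn time $J_j\in[0,\infty]$ and jump sizes $B_{1j},\dots,B_{dj}\ge0$, all independent and sampled afresh for each event. Given these, it generates events in component $m$ according to a Poisson process of intensity $B_{mj}g_{mj}(\cdot-T)$ on $(T,\infty)$. The intensity $\lambda_m(t)$ is $\mu_m$ plus the sum of these intensities at time $t$. The population $Q_m(t)$ is the number of events in component $m$ with $T\le t<T+J_m$. Both may be infinite.
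\end{definition}

For $J_m\equiv\infty$, $Q_m$ is the Hawkes counting process. We fix $t>0$ and $\bm p,\bm q\in[0,\infty)^d$, not both zero, and study
\[
X=X(t)=\sum_{i=1}^d\big(p_iQ_i(t)+q_i(\lambda_i(t)-\mu_i)\big),
\]
with $0\cdot\infty=0$. A component $i$ with $p_i+q_i>0$ is a \emph{target}.

The \emph{Hawkes graph} has an edge $e=(m,j)$ from $j$ to $m$ if $\pp(B_{mj}>0)>0$. We write $B_e=B_{mj}$, $g_e=g_{mj}$, and so on. Sums over $m$ run over the edges $(m,j)$. A \emph{class} is a strongly connected component, and an edge is \emph{internal} if both its ends lie in one class. Components from which no target can be reached do not affect $X$, and \emph{we delete them}.

\begin{assumption}\label{ass:1}
The following conditions hold throughout.

(i) Each $g_e$ is non-negative and integrable, with $\int_0^\delta g_e>0$ for all $\delta>0$. If $q_m>0$, then the $g_{mj}$ are also bounded and right-continuous. Moreover, $\pp(J_j>0)>0$ for all $j$.

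(ii) For each edge, either $\pp(B_e>\cdot)$ is regularly varying of index $-\gamma_e$ with $\gamma_e\in(0,\infty)\setminus\{1\}$; or $\pp(B_e>x)\sim C_e/x$ with $C_e>0$, and we put $\gamma_e=1$; or $B_e$ has all moments, and we put $\gamma_e=\infty$.
\end{assumption}

Let $\bar\gamma=\min_e\gamma_e$. Part (i) ensures that every edge can act within any time horizon. In (ii) we specify the constant at index one because the tail index of $X$ will depend on it.

\subsection{Transforms}
Let $S_j(u)$ be the contribution to $X$ of an event in component $j$ of age $u$ together with its descendants. For $\theta>0$ put
\[
f_j(u)=1-\ee\, e^{-\theta S_j(u)},\qquad F(\theta)=-\log\ee\, e^{-\theta X},\qquad \psi_e(r)=-\log\ee\,e^{-rB_e},
\]
and let $\chi(h)=1-e^{-h}$ and $a_j(u)=-\log\ee\exp(-\theta p_j\bm 1_{\{J_j>u\}})$. Conditioning on the jump sizes and using the Laplace functional of a Poisson process gives the representation of \cite[Sections 3--4]{KLM}:
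\begin{equation}\label{eq:fp}
\begin{gathered}
F(\theta)=\sum_j\mu_j\int_0^tf_j(u)\dd u,\qquad f_j=\chi(h_j),\\
h_j=a_j+\sum_m\psi_{mj}(y_{mj}),\qquad y_{mj}=\theta q_mg_{mj}+g_{mj}*f_m .
\end{gathered}
\end{equation}
Iterating \eqref{eq:fp} from $f=0$ adds one generation at a time, so the iterates increase to $f$. The quantities $a_j,f_j,y_e,h_j$ are non-negative, non-decreasing and concave in $\theta$, and $a_j\le\theta p_j$. Induction on the distance to a target shows that $\int_0^\delta y_e>0$ for every edge and every $\delta>0$.

We use the following forms of Karamata's Tauberian theorem. Let $Y\ge0$ be a finite random variable, $\varphi(\theta)=1-\ee e^{-\theta Y}$, and let $T$ be regularly varying of index $-\gamma<0$. Then $\pp(Y>x)\sim T(x)$ is equivalent to each of the following statements as $\theta\downarrow0$, in the range indicated:
\begin{align}
\varphi(\theta)&\sim\Gamma(1-\gamma)\,T(1/\theta)&&(\gamma<1),\label{eq:T1}\\
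\ee[Y^ke^{-\theta Y}]&\sim\gamma\,\Gamma(k-\gamma)\,\theta^{-k}T(1/\theta)&&(k\in\mathbb N,\ k>\gamma),\label{eq:T2}\\
\varphi(\theta)-\theta\varphi'(\theta)=\theta^2\int_0^\infty e^{-\theta x}x\,\pp(Y>x)\dd x&\sim T(1/\theta)&&(\gamma=1).\label{eq:T3}
\end{align}
See \cite[Theorems 1.7.1, 1.7.2, 8.1.2 and Corollary 8.1.7]{BGT}; for \eqref{eq:T3}, apply the monotone density theorem in the variable $x^2$.

The function $\psi_e$ is increasing, concave and subadditive. Its \emph{elasticity} is $\cE_e(r)=r\psi_e'(r)/\psi_e(r)\in(0,1]$. The above relations and $\varphi(r)=r\int_0^\infty e^{-rx}\pp(Y>x)\dd x$ give, as $r\downarrow0$,
\begin{equation}\label{eq:psi}
\begin{array}{lll}
\gamma_e<1:&\psi_e(r)\sim\Gamma(1-\gamma_e)\pp(B_e>1/r),&\cE_e(r)\to\gamma_e;\\[2pt]
\gamma_e=1:&\psi_e(r)\sim C_e\,r\log(1/r),&1-\cE_e(r)\sim1/\log(1/r);\\[2pt]
\gamma_e>1:&\psi_e(r)\sim\ee[B_e]\,r,&1-\cE_e(r)=O(r^c).
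\end{array}
\end{equation}
The non-decreasing function $\ell_e(w)=e^w\psi_e(e^{-w})$ plays the role of the mean of $B_e$ truncated at $e^w$. By concavity,
\begin{equation}\label{eq:lin}
\psi_e(y)\le\ell_e(w)(e^{-w}+y)\quad(y\ge0),\qquad\psi_e(y)\ge\ell_e(w)\,y\quad(0\le y\le e^{-w}).
\end{equation}

We write $\Theta=\log(1/\theta)$ and $\hat g(\alpha)=\int_0^\infty e^{-\alpha s}g(s)\dd s$. Limits in $\theta$ are as $\theta\downarrow0$, and $c,C$ denote positive constants that may change from line to line. We also use Gronwall's inequality in the following form: if bounded functions $H_j\ge0$ satisfy $H_j\le\varepsilon+C\sum_mg_{mj}*H_m$ on $[0,t]$, then $H_j\le C'\varepsilon$, with $C'$ independent of $\varepsilon\ge0$. To see this, multiply by $e^{-\alpha u}$ with $\alpha$ large and take suprema.

\section{Tail Probabilities under Finite Means}\label{sec:finite}

Let $\bar\gamma>1$. The means $R_j(u)=\ee S_j(u)$ and $\bar\lambda_j(u)=\ee\lambda_j(u)$ are the locally bounded solutions of the renewal equations
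\begin{gather*}
R_j=p_j\pp(J_j>\cdot)+\sum_m\ee[B_{mj}]\,r_{mj},\qquad r_{mj}=q_mg_{mj}+g_{mj}*R_m,\\
\bar\lambda_m=\mu_m+\sum_j\ee[B_{mj}]\,g_{mj}*\bar\lambda_j .
\end{gather*}

\begin{theorem}\label{thm:finite}
If $\bar\gamma\in(1,\infty)$, then
\[
\pp(X>x)\sim\sum_{e=(m,j):\,\gamma_e=\bar\gamma}\pp(B_e>x)\int_0^t\bar\lambda_j(t-u)\,r_e(u)^{\bar\gamma}\dd u,
\]
and each of these integrals is positive and finite.
\end{theorem}

\begin{proof}
Write $\gamma=\bar\gamma$, $k=\lfloor\gamma\rfloor+1$ and $L_e=e^{-\psi_e}$. Derivatives of $f_j$ and $y_e$ are taken in $\theta$; for fixed $\theta$ they are bounded in $u$. We have $0\le y_e'\le y_e/\theta\le r_e$, and both $y_e'$ and $y_e/\theta$ converge pointwise to $r_e$. In particular the integrals are positive.

Differentiate $1-f_j=e^{-a_j}\prod_mL_{mj}(y_{mj})$ a total of $n\ge2$ times. This gives
\begin{equation}\label{eq:faa}
|f_j^{(n)}|=\sum_m\big(\ee[B_{mj}]+o(1)\big)\,g_{mj}*|f_m^{(n)}|+\Phi_{j,n},
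\end{equation}
uniformly on $[0,t]$. Here $\Phi_{j,n}$ is a finite sum of products of bounded terms and of factors $L_e^{(l)}(y_e)\,y_e^{(n_1)}\cdots y_e^{(n_l)}$ with $1\le n_i<n$, the orders in each product adding up to at most $n$. By induction and Gronwall's inequality, $f_j^{(n)}=O(1)$ for $n<\gamma$.

Let $\varepsilon>0$ be arbitrarily small. If $\gamma$ is an integer, then $\gamma\ge2$, so that for $n\le k$ each factor with $l=\gamma$ contains $y_e'$. Since $|L_e^{(\gamma)}(y_e)|\,y_e'\le Cy_e^{1-\varepsilon}/\theta=O(\theta^{-\varepsilon})$, we get $f_j^{(\gamma)}=O(\theta^{-\varepsilon})$. Whether or not $\gamma$ is an integer, it follows that
\[
\Phi_{j,k}=(1+o(1))\sum_m|L_{mj}^{(k)}(y_{mj})|\,(y_{mj}')^k+O(\theta^{-\varepsilon}),
\]
where terms with $y_{mj}=0$ are omitted. Put $U_e=\gamma\Gamma(k-\gamma)\theta^{-k}\pp(B_e>1/\theta)\bm 1_{\{\gamma_e=\gamma\}}$ and $U=\sum_eU_e=\theta^{\gamma-k+o(1)}$. If $\gamma_e=\gamma$, then $r^k|L_e^{(k)}(r)|$ is regularly varying at zero with index $\gamma$, by \eqref{eq:T2}. Otherwise it is $O(r^{\gamma+c})$. Hence $\Phi_{j,k}=O(U)$ uniformly, and $\Phi_{j,k}=\sum_mU_{mj}r_{mj}^\gamma+o(U)$ pointwise.

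Gronwall's inequality now gives $|f_j^{(k)}|=O(U)$. Convolve \eqref{eq:faa} with $\bar\lambda_j$, sum over $j$, and use the equation for $\bar\lambda$. By dominated convergence,
\[
|F^{(k)}(\theta)|=\sum_j\mu_j\int_0^t|f_j^{(k)}|=\sum_{e=(m,j)}U_e\,(\bar\lambda_j*r_e^\gamma)(t)+o(U).
\]
Finally, $\ee[X^ke^{-\theta X}]=e^{-F}|F^{(k)}|+O(\theta^{-\varepsilon})$, and \eqref{eq:T2} completes the proof.
\end{proof}

\begin{remark}
The function $r_e$ is linear in $(\bm p,\bm q)$, since one big jump enlarges all downstream components at once. For an irreducible graph with $d\ge2$ and $\bm p>0$, the tail constant of $\sum_ip_iQ_i(t)$ therefore strictly exceeds the sum of the tail constants of the $p_iQ_i(t)$. This corrects the additive formula in \cite[Section 5.4]{KLM}.
\end{remark}

\section{Tail Probabilities under Infinite Means}\label{sec:infinite}

From now on $\bar\gamma\le1$.

\subsection{The tail index and the Hawkes graph}
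For a class $K$, let $M_K(w,\alpha)$ be the $K\times K$ matrix with $(j,m)$ entry $\ell_{mj}(w)\hat g_{mj}(\alpha)$, or zero if there is no edge. Define the Malthusian parameter at truncation level $e^w$ by
\[
\alpha_K(w)=\inf\{\alpha\ge0:\ M_K(w,\alpha)\text{ has spectral radius at most }1\}.
\]
If $K$ has an internal edge with $\gamma_e<1$, we put $\rho_K=\infty$.

\begin{assumption}\label{ass:2}
For every other class, $\rho_K=\lim_{w\to\infty}\alpha_K(w)/w$ exists in $[0,\infty]$.
\end{assumption}

If all internal edges have $\gamma_e>1$, then $\rho_K=0$, so the assumption only concerns index-one edges on cycles. Example~\ref{ex:osc} shows that it cannot be dropped. We call $g_e$ \emph{regular at the origin} if $\int_0^\delta g_e\sim k_e\delta^{\sigma_e}$ as $\delta\downarrow0$, for some $k_e,\sigma_e>0$. This covers exponential, power-law and gamma decay functions, and all those with a power singularity at zero.

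\begin{lemma}\label{lem:regular}
Let all $g_e$ be regular at the origin. Then Assumption~\ref{ass:2} holds, and $\pp(X=\infty)>0$ if some $\rho_K$ is infinite. If $g_e(0+)\in(0,\infty)$ and $\gamma_e\ge1$ on all internal edges of $K$, then $\rho_K$ is the spectral radius of $\big(C_{mj}\,g_{mj}(0+)\bm 1_{\{\gamma_{mj}=1\}}\big)_{j,m\in K}$.
\end{lemma}

\begin{proof}See the Appendix.\end{proof}

Let $\pi$ run through the directed walks from $j$ to a target, including those of length zero, and define
\begin{equation}\label{eq:beta}
\beta_j(u)=\min_\pi\Big(\prod_{e\in\pi}(\gamma_e\wedge1)\Big)\exp\Big(-u\max_{K\cap\pi\ne\emptyset}\rho_K\Big),\qquad\beta(u)=\min_j\beta_j(u).
\end{equation}
Erasing a cycle does not change the value of a walk when $u>0$, so this is a minimum over finitely many paths. We have $\beta(t)>0$ exactly when all $\rho_K$ are finite.

\begin{theorem}\label{thm:main}
Let $\bar\gamma\le1$, let Assumption~\ref{ass:2} hold, and write $\beta=\beta(t)$. Then $\log\pp(X>x)/\log x\to-\beta$. Moreover:

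{\rm(i)} If $\beta>0$, then $X$ is a.s.\ finite and $\pp(X>\cdot)$ is regularly varying of index $-\beta$, with
\[
\pp(X>x)\sim\begin{cases}F(1/x)/\Gamma(1-\beta),&\beta<1,\\ F(1/x)-F'(1/x)/x,&\beta=1.\end{cases}
\]

{\rm(ii)} If $\beta=0$ and all $g_e$ are regular at the origin, then $\pp(X>x)\to1-e^{-F(0+)}>0$.

In particular, for decay functions that are regular at the origin, $\pp(X>\cdot)$ is regularly varying of index $-\beta(t)$ for every graph and all indices with $\bar\gamma\le1$.
\end{theorem}

\subsection{Logarithmic asymptotics}
The proof starts with two comparison lemmas, both proved in the Appendix. The first is stated for general subsolutions, because we apply it several times.

\begin{lemma}\label{lem:upper}
Let all $\rho_K$ be finite and let $b_0>0$. For each $\theta$, let $H_j\ge0$ be bounded measurable functions such that, uniformly on $[0,t]$,
\[
H_j(u)\le\theta^{\,b_0\beta_j(u)-o(1)}+\sum_m\psi_{mj}\big(g_{mj}*H_m(u)\big).
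\]
Then $H_j(u)\le\theta^{\,b_0\beta_j(u)-o(1)}$ uniformly on $[0,t]$. If all $\rho_K$ vanish, this remains true with $2\psi_e$ in place of $\psi_e$ on the edges with $\gamma_e=1$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:main}, $F(\theta)\ge\theta^{\beta(t)+o(1)}$.
\end{lemma}

By subadditivity, $f_j\le\theta p_j+\sum_m\psi_{mj}(C\theta)+\sum_m\psi_{mj}(g_{mj}*f_m)$. Also $\beta_j\le1$, and $\beta_j\le\gamma_{mj}$ for each edge. If $\beta>0$, Lemma~\ref{lem:upper} therefore applies to $f$, and we obtain
\begin{equation}\label{eq:log}
f_j(u)\le\theta^{\beta_j(u)-o(1)}\quad\text{uniformly on }[0,t],\qquad F(\theta)=\theta^{\beta+o(1)}.
\end{equation}
In particular, all $f_j$, $y_e$ and $h_j$ are at most $\theta^c$ on $[0,t]$.

\subsection{A random line of descent}
Let $\beta>0$. Relation \eqref{eq:log} is too coarse for a Tauberian theorem. We will show that $\log F$ is almost convex in $\log\theta$, so that \eqref{eq:log} can in effect be differentiated.

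Define a random \emph{lineage}, with law $\pp_\theta$, as follows. It starts in a state $(j,u)\in[d]\times[0,t]$ drawn from the density $\mu_jf_j(u)/F(\theta)$. In state $(j,u)$ it stops with probability $a_j(u)/h_j(u)$, and selects the edge $e=(m,j)$ with probability $\psi_e(y_e(u))/h_j(u)$. Having selected $e$, it stops with probability $\theta q_mg_e(u)/y_e(u)$, and moves to $(m,u-s)$ with probability $g_e(s)f_m(u-s)\dd s/y_e(u)$. Let $N$ be the number of states visited.

If $0\le G_j\le1$ and $H_j=f_jG_j$, then
\begin{equation}\label{eq:step}
f_j(u)\,\ee_{j,u}[G(\text{next state});\,N\ge2]\le\sum_m\frac{\psi_{mj}(y_{mj})}{y_{mj}}\,g_{mj}*H_m\le\sum_m\psi_{mj}(g_{mj}*H_m),
\end{equation}
because $f_j\le h_j$, $g_{mj}*H_m\le y_{mj}$, and $\psi_e(y)/y$ is non-increasing. Thus expectations along the lineage give subsolutions for Lemma~\ref{lem:upper}.

As a first application, fix the parameter and take $G_j(u)=\pp_{j,u}(N=\infty)$. The resulting $H$ satisfies the hypothesis of Lemma~\ref{lem:upper} without the first term, hence for all $\theta$. So $H=0$, and $N<\infty$ a.s. Next take $G_j(u)=\ee_{j,u}Z$, where $Z=1-(1-\theta^{c_0})^N$ and $c_0>0$. Then \eqref{eq:step} gives the hypothesis with first term $\theta^{c_0}f_j\le\theta^{(1+c_0)\beta_j(u)-o(1)}$. Dividing the conclusion by $F$ yields
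\begin{equation}\label{eq:Z}
\ee_\theta Z\le\theta^{c_0\beta-o(1)}.
\end{equation}

The \emph{secant elasticity} of an increasing concave function $\Phi$ between $x$ and $\tilde x$ is $\log(\Phi(\tilde x)/\Phi(x))/\log(\tilde x/x)$, read as the elasticity at $x$ if $\tilde x=x$. It is an average of the elasticity between the two points. For a given lineage, let $\Pi(\theta_1,\theta_2)\in(0,1]$ be the product of the secant elasticities of
\begin{itemize}
\item $\chi$, at each visited state;
\item $\psi_e$, at each selected edge;
\item the map $\theta\mapsto a_j(u)$, if the lineage stops in $(j,u)$ without selecting an edge there.
\end{itemize}
Each is taken between the values of its argument at $\theta_1$ and $\theta_2$. Finally, let
\[
\Lambda=\sum_{\gamma_e<1}\log\frac1{\gamma_e}+\sum_{\gamma_e=1}\frac1{\log(1/y_e)},\qquad D(\theta)=\ee_\theta[1-e^{-\Lambda}].
\]
The sums run over the successive selections of edges, and $y_e$ is evaluated at $\theta$ and at the current state.

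\begin{lemma}\label{lem:convex}
We have $\theta F'(\theta)=F(\theta)\,\ee_\theta\Pi(\theta,\theta)$. For small $c_0,z>0$, uniformly over lineages and over $\theta_1,\theta_2\in[\theta^{1+z},\theta^{1-z}]$,
\begin{gather}
1-\Pi(\theta_1,\theta_2)=(1+O(z)+o(1))(1-e^{-\Lambda})+O(Z),\label{eq:Pi}\\
\log\frac{F(\theta_1)}{F(\theta)}\ge\log\frac{\theta_1}{\theta}\cdot\Big\{1-(1+O(z)+o(1))D(\theta)+O(\theta^c)\Big\}.\label{eq:tangent}
\end{gather}
\end{lemma}

\begin{proof}
Mark values at $\theta_1$ by a tilde. By \eqref{eq:fp} and the definition of the lineage:
\begin{itemize}
\item $\tilde F/F$ is the expectation of $\tilde f/f$ at the initial state;
\item $\tilde h/h$ is the expectation of $\tilde a/a$ or $\psi_e(\tilde y_e)/\psi_e(y_e)$, according to the choice made in the current state;
\item $\tilde y_e/y_e$ is the expectation of $\theta_1/\theta$ or of $\tilde f/f$ at the next state, according to the choice made after selecting $e$.
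\end{itemize}
Take logarithms and apply Jensen's inequality to each expectation. Passing through $\chi$, $\psi_e$ or $a_j$ multiplies the logarithmic ratio by the corresponding secant elasticity, which is positive. We iterate. Since $|\log(\tilde f/f)|\le|\log(\theta_1/\theta)|$ by concavity and $N<\infty$ a.s., the remainder vanishes, and
\begin{equation}\label{eq:jensen}
\log\frac{F(\theta_1)}{F(\theta)}\ge\log\frac{\theta_1}\theta\cdot\ee_\theta\Pi(\theta,\theta_1)\qquad\text{for all }\theta_1>0.
\end{equation}
Letting $\theta_1\to\theta$ from both sides proves the first claim.

For parameters in $[\theta^{1+z},\theta^{1-z}]$ with $z\le1/2$, all arguments are at most $\theta^c$. Hence the secant elasticities of $\chi$, of $a_j$, and of the $\psi_e$ with $\gamma_e>1$ are $1-O(\theta^c)$. There are at most two of these per state, so their product lies in $[1-Z,1]$ if $c_0$ is small.

On the other edges, $\log(1/y_e)\ge c\Theta$ at $\theta$. By concavity this quantity changes by at most $z\Theta$ when $\theta$ is replaced by $\theta_1$ or $\theta_2$. By \eqref{eq:psi}, the product of the remaining secant elasticities is therefore $e^{-(1+\eta)\Lambda}$ with $\eta=O(z)+o(1)$. By concavity of $\chi$, we have $|\chi((1+\eta)\Lambda)-\chi(\Lambda)|\le|\eta|\chi(\Lambda)$, however large $\Lambda$ is. This proves \eqref{eq:Pi}. Combining it with \eqref{eq:Z} and \eqref{eq:jensen} gives \eqref{eq:tangent}.
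\end{proof}

\subsection{Regular variation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $\beta=0$.} Take $\theta=x^{-2}$ in $1-e^{-F(\theta)}\le\theta x+\pp(X>x)$. Lemma~\ref{lem:lower} gives $\pp(X>x)=x^{-o(1)}$. Part (ii) follows from Lemma~\ref{lem:regular}.

\emph{The case $0<\beta<1$.} Since $F(0+)=0$, $X$ is finite. Put $\theta_1=\theta^{1\pm z}$ in \eqref{eq:tangent}. By \eqref{eq:log}, the left-hand side is $\mp z\beta\Theta+o(\Theta)$. The two signs together give $|1-D(\theta)-\beta|\le O(z)+o(1)$, so that $D(\theta)\to1-\beta$.

Now put $\theta_1=k\theta$ with $k>0$ fixed, which is admissible for every $z$ once $\theta$ is small. We get $\liminf\log(F(k\theta)/F(\theta))\ge\beta\log k$. Replacing $(\theta,k)$ by $(k\theta,1/k)$ gives the matching upper bound. Thus $F$ is regularly varying at zero with index $\beta$, and \eqref{eq:T1} applies.

\emph{The case $\beta=1$.} Again $X$ is finite. Now all $\rho_K$ vanish, $\beta_j\equiv1$, and $\bar\gamma=1$. Put $\nu_\theta=F(\theta)\pp_\theta$ and
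\[
\Delta(\theta)=F(\theta)-\theta F'(\theta)=\int(1-\Pi(\theta,\theta))\dd\nu_\theta .
\]
Restricting the integral to lineages whose first selection is a given index-one edge $e$, we find
\begin{equation}\label{eq:Dlow}
\Delta(\theta)\ge c\int_0^t\psi_e(y_e)(1-\cE_e(y_e))\dd u\ge c\int_0^ty_e\dd u\ge c\,\theta,
\end{equation}
where the last step uses concavity in $\theta$. For $\varphi=1-e^{-F}$ it follows that $\varphi-\theta\varphi'=\Delta+O(F^2)\sim\Delta$. By \eqref{eq:T3}, it remains to prove $\Delta(k\theta)\sim k\Delta(\theta)$ for $k>1$.

Up to factors that do not depend on $\theta$, the density of $\nu_\theta$ is the product of $\chi(h_j)/h_j$ over visited states, of $\psi_e(y_e)/y_e$ over selected edges, and of a final factor $a_j$ or $\theta$. When $\theta$ is multiplied by $k$, each argument is multiplied by a number in $[1,k]$. Since $s-1\ge\log s$,
\begin{equation}\label{eq:RN}
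k^{1+\log\Pi(\theta,k\theta)}\le\frac{\mathrm d\nu_{k\theta}}{\mathrm d\nu_\theta}\le k .
\end{equation}

Let $N_1$ count the selections of index-one edges, and fix a small $\eta>0$. Put $H_j(u)=f_j(u)\ee_{j,u}[1\wedge\theta^\eta2^{N_1}]$. The computation in \eqref{eq:step}, with the two ways of stopping included, gives
\[
H_j\le p_j\theta^{1+\eta}+\sum_m\big(1+\bm 1_{\{\gamma_{mj}=1\}}\big)\,\psi_{mj}\big(\theta^{1+\eta}q_mg_{mj}+g_{mj}*H_m\big).
\]
By subadditivity and the last part of Lemma~\ref{lem:upper}, $\pp_\theta(2^{N_1}\ge\theta^{-\eta})\le\theta^{\eta-o(1)}$. Moreover, $\Lambda\le2N_1/\Theta$ by \eqref{eq:log}. Together with \eqref{eq:Z} and Markov's inequality, this shows that $\Lambda\le3\eta$ and $Z\le\theta^c$ outside a set of $\nu_\theta$-mass $O(\theta^{1+c})$. By \eqref{eq:RN}, that set also has $\nu_{k\theta}$-mass $O(\theta^{1+c})$.

On its complement, \eqref{eq:Pi} and \eqref{eq:RN} give $\mathrm d\nu_{k\theta}/\mathrm d\nu_\theta=k^{1+O(\eta)}$ and $1-\Pi(k\theta,k\theta)=(1+o(1))(1-\Pi(\theta,\theta))+O(\theta^c)$. Hence
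\[
\Delta(k\theta)=k^{1+O(\eta)}\Delta(\theta)+O(\theta^{1+c}).
\]
The last term is negligible by \eqref{eq:Dlow}. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\section{Explicit Asymptotics}\label{sec:explicit}

\subsection{No infinite-mean jumps on cycles}
Suppose that every edge with $\gamma_e\le1$ joins two different classes and satisfies $\pp(B_e>x)\sim C_ex^{-\gamma_e}$. Then $\beta(t)=\beta$ does not depend on $t$.

Let an edge $e$ act on \emph{scales} $\phi=\theta^b\Theta^\kappa$ by sending $\phi$ to $\phi^{\gamma_e}$, $\phi\,\Theta$ or $\phi$, according to whether $\gamma_e<1$, $\gamma_e=1$ or $\gamma_e>1$. These maps preserve the strict asymptotic order of scales. The scale of a walk to a target is obtained from $\theta$ by applying its edges from last to first. Let $\phi_j=\theta^{\beta_j}\Theta^{\kappa_j}$ be the largest scale of a walk from $j$, and let $\phi=\theta^\beta\Theta^\kappa$ be the largest $\phi_j$. Write $\phi_{mj}$ for the image of $\phi_m$ under the edge $(m,j)$. Define
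\begin{equation}\label{eq:R}
R_j=\bm 1_{\{\phi_j=\theta\}}p_j\pp(J_j>\cdot)+\sum_{m:\,\phi_{mj}=\phi_j}\Psi_{mj}(r_{mj}),\qquad r_{mj}=\bm 1_{\{\phi_m=\theta\}}q_mg_{mj}+g_{mj}*R_m,
\end{equation}
where, for $e=(m,j)$, $\Psi_e(r)$ equals $C_e\Gamma(1-\gamma_e)r^{\gamma_e}$, $C_e\beta_mr$ or $\ee[B_e]r$ in the same three cases. Once the downstream classes have been solved, \eqref{eq:R} is a linear renewal equation on each class.

\begin{theorem}\label{thm:forward}
In this setting $A(t)=\sum_{j:\phi_j=\phi}\mu_j\int_0^tR_j$ is positive and finite, and
\[
\pp(X>x)\sim\begin{cases}A(t)\,x^{-\beta}(\log x)^\kappa/\Gamma(1-\beta),&\beta<1,\\ \kappa A(t)\,x^{-1}(\log x)^{\kappa-1},&\beta=1.\end{cases}
\]
\end{theorem}

\begin{proof}
We show that $f_j/\phi_j\to R_j$ boundedly on $[0,t]$, treating each class after those it can reach. On an edge leaving the class, $y_{mj}/\phi_m\to r_{mj}$ boundedly. Hence $\psi_{mj}(y_{mj})/\phi_{mj}\to\Psi_{mj}(r_{mj})$ boundedly, by \eqref{eq:psi}. Within the class $\phi_j$ is constant and $\psi_e(y)\le\ee[B_e]y$, so Gronwall's inequality gives $f_j=O(\phi_j)$. Consequently $f_j/\phi_j$ solves \eqref{eq:R} up to an error that tends to zero boundedly. The claim follows by dominated convergence, since the renewal equation has a locally integrable resolvent.

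Every terminal segment of a walk of scale $\phi$ has the largest scale for its starting point, so each edge of the walk contributes to \eqref{eq:R}. The walk has at least one edge, since $\phi\neq\theta$. Assumption~\ref{ass:1}(i) then gives $A(t)>0$. Thus $F(\theta)\sim A(t)\theta^\beta\Theta^\kappa$, which settles the case $\beta<1$.

If $\beta=1$, put $\theta_1=\theta^{1\pm z}$ in \eqref{eq:tangent}. The left-hand side is now $\mp z\Theta+\kappa\log(1\pm z)+o(1)$. Using both signs and letting $z\downarrow0$ gives $\Theta D(\theta)\to\kappa$. By Lemma~\ref{lem:convex} and \eqref{eq:Z}, $F-\theta F'\sim\kappa F/\Theta$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Reduction to exponential decay}
In the rest of this section we assume that
\begin{equation}\label{eq:smooth}
g_e(s)=g_e(0)\big(1+\tau_es+o(s)\big)\quad\text{as }s\downarrow0,\qquad g_e(0)>0,\ \tau_e\in\mathbb R .
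\end{equation}
Let $\tilde X$ be the analogue of $X$ with decay functions $\tilde g_e(s)=g_e(0)e^{\tau_es}\bm 1_{\{s<t+1\}}$, and with every positive sojourn time replaced by $\infty$. By Lemma~\ref{lem:regular}, the two models have the same functions $\beta_j$. The next result holds for every graph. It shows that once the index is strictly decreasing, only $g_e(0)$, $\tau_e$ and $\pp(J_j>0)$ matter among the features of the decay functions and sojourn times.

\begin{proposition}\label{prop:markov}
If $\beta(s)>\beta(t)$ for all $s\in(0,t)$, then $\pp(X>x)\sim\pp(\tilde X>x)$.
\end{proposition}

\begin{proof}
The hypothesis implies $0<\beta(t)<1$, so it suffices to prove $F\sim\tilde F$. Let $f^\delta$ and $F^\delta$ be obtained by iterating \eqref{eq:fp} from zero, with $a_j$ and $g_e$ set to zero on $(\delta,\infty)$. Then $f^\delta\le f$, with equality on $[0,\delta]$. Put $H_j(u)=(f_j-f_j^\delta)(u+\delta)$. Subadditivity gives
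\[
H_j(u)\le\theta p_j+\sum_m\psi_{mj}\Big(C\theta+C\sup_{[0,u]}f_m\Big)+\sum_m\psi_{mj}\big(g_{mj}*H_m(u)\big).
\]
By \eqref{eq:log} and Lemma~\ref{lem:upper}, $F-F^\delta\le\theta^{\beta(t-\delta)-o(1)}=o(F)$. In the same way $\tilde F^\delta\sim\tilde F$.

Given $\varepsilon>0$, choose $\delta\le1$ so that $\tilde g_e(s)\ge e^{-\varepsilon s}g_e(s)$ and $\tilde a_j(s)\ge e^{-\varepsilon}a_j(s)$ for $s\le\delta$ and small $\theta$, and so that the same holds with the two models interchanged. The maps $\Phi=\chi,\psi_e$ satisfy $\Phi(kx)\ge k\Phi(x)$ for $k\le1$. Induction over the iterates therefore gives $\tilde f_j^\delta(u)\ge e^{-\varepsilon(1+u)}f_j^\delta(u)$, and likewise with the models interchanged. Now let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Irreducible feedback of index one}
Let $\bar\gamma=1$, and put $C_{mj}=0$ unless $(m,j)$ is an edge of index one. Suppose that the matrix $\bm A$ with entries $A_{jm}=C_{mj}g_{mj}(0)$ is irreducible. Let $\rho>0$ be its Perron root, with positive right and left eigenvectors $\bm v$ and $\bm v^*$ such that $\langle\bm v^*,\bm v\rangle=1$. Then $\beta=e^{-\rho t}$. Let $\alpha_*(w)$ be the spectral radius of $\bm A(w)=(g_{mj}(0)\ell_{mj}(w))_{j,m}$, and put
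\[
b_*=\sum_{e=(m,j)}v_j^*A_{jm}v_m\Big(\frac{\tau_e}\rho-\log\big(g_e(0)v_m\big)\Big),\qquad
\omega(x)=\sum_iv_i^*\Big(q_i+\frac{p_i\pp(J_i>0)}{\rho\log x}\Big).
\]

\begin{theorem}\label{thm:critical}
Let $w(\cdot)$ solve $w'=-\alpha_*(w)-b_*$ with $w(0)=\log(x/\omega(x))$. Then
\[
\pp(X>x)\sim\frac{\langle\bm\mu,\bm v\rangle}{\Gamma(1-\beta)}\,e^{-w(t)}.
\]
If in addition $\ell_e(w)-C_ew\to c_e\in\mathbb R$ for every edge, then
\begin{equation}\label{eq:closed}
\pp(X>x)\sim\frac{\langle\bm\mu,\bm v\rangle\,e^{(1-\beta)b/\rho}}{\Gamma(1-\beta)}\Big(\frac{\omega(x)}x\Big)^{\beta},\qquad b=b_*+\sum_{e=(m,j)}v_j^*g_e(0)c_ev_m .
\end{equation}
\end{theorem}

The additional condition holds with $c_e=\ee[B_e]$ if $\gamma_e>1$. If $\gamma_e=1$, then $\ell_e(w)=\ee[B_e\wedge e^w]-C_e\gamma_{\rm E}+o(1)$, so it holds whenever $\pp(B_e>x)-C_e/x$ is integrable at infinity.

\begin{proof}
By Proposition~\ref{prop:markov} we may work with $\tilde X$, and we drop the tildes. Let $\theta=1/x$, $P_j=p_j\pp(J_j>0)$, $z_e=y_e/g_e(0)$ and $Y_m(u)=\theta q_m+\int_0^uf_m$. Then \eqref{eq:fp} becomes
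\begin{equation}\label{eq:ode}
z_{mj}'=\tau_{mj}z_{mj}+f_m,\quad z_{mj}(0)=\theta q_m,\qquad f_j=(1+O(\theta^c))\Big(\theta P_j+\sum_m\psi_{mj}(y_{mj})\Big),
\end{equation}
where the prime denotes the derivative in $u$. Solving the first equation shows that $z_{mj}\asymp Y_m$ and $z_{mj}(u)-Y_m(u)=O(\int_0^uY_m)$. Since $\alpha_*(w)\sim\rho w$, both $w(u)$ and $-w'(u)$ are of exact order $\Theta$ on $[0,t]$.

\emph{Step 1: a scalar equation.} Define linear maps by $(\bm U\bm f)_{mj}=f_m$ and $(\bm V(w)\bm z)_j=\sum_mg_{mj}(0)\ell_{mj}(w)z_{mj}$, so that $\bm V(w)\bm U=\bm A(w)$. By \eqref{eq:psi}, $\ell_e'(w)\to C_e$. Hence $\bm V(w)/w$ converges to a limit $\bm V$ with $\bm V\bm U=\bm A$, and its derivative is $o(1/w)$.

Let $\bm v^*(w)$ be the left Perron vector of $\bm A(w)$ with $\langle\bm v^*(w),\bm v\rangle=1$, and let $\bm\xi(w)=\bm v^*(w)\bm V(w)/\alpha_*(w)$. Then $\bm\xi(w)\bm U=\bm v^*(w)$. A simple eigenvalue and its eigenvectors depend smoothly on the matrix, so
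\[
\bm\xi(w)\to\bm\xi=\bm v^*\bm V/\rho,\qquad\bm\xi'(w)=o(1/w),\qquad\alpha_*'(w)\to\rho .
\]
Put $I(u)=\bm\xi(w(u))\bm z(u)$ and $\zeta=w+\log I$. Every component receives an index-one edge, so $I\asymp\sum_mY_m$. By the mean value theorem,
\[
\psi_e(y_e)=g_e(0)z_e\Big[\ell_e(w)-(C_e+o(1))\big(\zeta+\log(g_e(0)z_e/I)\big)\Big].
\]
Substituting this in \eqref{eq:ode} gives, uniformly on $(0,t]$,
\begin{equation}\label{eq:I}
I'=(1+o(1))\,\theta\langle\bm v^*,\bm P\rangle+I\,\big[\alpha_*(w)-\rho\zeta+b(u)+o(1+|\zeta|)\big],
\end{equation}
where $b(u)=\sum_e\xi_e(z_e/I)\big(\tau_e-\rho\log(g_e(0)z_e/I)\big)$. This function is bounded, and it equals $b_*+o(1)$ wherever $\bm z/I=\bm U\bm v+o(1)$.

\emph{Step 2: small times.} Let $u_1=\Theta^{-2/3}$ and $\alpha_0=\alpha_*(w(0))\sim\rho\Theta$. We have $c\theta u\le I(u)\le C\theta e^{C\Theta u}$. The lower bound comes from a target, and the upper bound from \eqref{eq:lin} with $w=\Theta$. On $(0,u_1]$ it follows that $|\zeta(u)|\le C(\log(1/u)+\Theta u)$, while $\alpha_*(w(u))=\alpha_0+O(\Theta u)$. So the bracket in \eqref{eq:I} differs from $\alpha_0$ by $o(1)$ in $L^1(0,u_1)$, and
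\[
I(u)=(1+o(1))\,\theta\Big(\langle\bm v^*,\bm q\rangle e^{\alpha_0u}+\langle\bm v^*,\bm P\rangle\frac{e^{\alpha_0u}-1}{\alpha_0}\Big),\qquad0<u\le u_1 .
\]
On $[u_1/2,u_1]$ this gives $I\sim\theta\omega(x)e^{\alpha_0u}\sim e^{-w}$, that is, $\zeta=o(1)$. Since the $Y_m$ increase, it also gives $\theta=o(I)$ uniformly on $[u_1/2,t]$.

\emph{Step 3: later times.} Consider $u\ge u_1/2$, up to time $t$ or the first time at which $|\zeta|=1$. There \eqref{eq:ode} reads $\bm z'=w\bm U\bm V\bm z+o(\Theta I)$. Since $\bm\xi\bm U\bm V=\rho\bm\xi$ and $\bm\xi\bm U\bm v=1$, the bounded vector $\bar{\bm z}=\bm z/(\bm\xi\bm z)-\bm U\bm v$ lies in $\ker\bm\xi$ and satisfies
\[
\bar{\bm z}'=w\,(\bm U\bm V-\rho)\bar{\bm z}+o(\Theta).
\]
The matrices $\bm U\bm V$ and $\bm A$ have the same non-zero eigenvalues, with multiplicities. By the Perron--Frobenius theorem, all eigenvalues of $\bm U\bm V-\rho$ on $\ker\bm\xi$ thus have negative real part. As $\Theta u_1\to\infty$, we get $\bar{\bm z}=o(1)$ from time $u_1$ on. There $b(u)=b_*+o(1)$, and \eqref{eq:I} becomes $\zeta'=-\rho\zeta+o(1)$. Hence $|\zeta|$ never reaches one, and $\zeta=o(1)$ on $[u_1,t]$.

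It follows that $\int_0^tY_m=o(I(t))$, so that $Y_m(t)\sim v_me^{-w(t)}$ and
\[
F(\theta)=\sum_j\mu_j(Y_j(t)-\theta q_j)\sim\langle\bm\mu,\bm v\rangle e^{-w(t)}.
\]
Theorem~\ref{thm:main} gives the first claim. Under the additional condition, first-order perturbation of the Perron root gives $\alpha_*(w)+b_*=\rho w+b+o(1)$. Then $w(t)=\beta w(0)-(1-\beta)b/\rho+o(1)$, which is \eqref{eq:closed}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[\textsc{Univariate}]
Let $d=1$, $\pp(B>x)=1/x$ for $x\ge1$, $g(s)=e^{-s}$ and $J>0$. Then $\rho=1$, $\tau=-1$, $c_{11}=1-\gamma_{\rm E}$ and $b=-\gamma_{\rm E}$, so \eqref{eq:closed} gives \eqref{eq:intro}. For $\lambda(t)$ the same formula holds with $x$ in place of $x\log x$. Both formulas are unchanged under the power-law decay $g(s)=(1+s/2)^{-2}$.
\end{example}

\begin{example}[\textsc{Trivariate}]
Let $X=Q_3(t)$ and $g_e(s)=e^{-s}$. If the only edges are $1\to2$ and $2\to3$, both with Pareto jumps of index $1/2$, then $\pp(X>x)\sim Cx^{-1/4}$ by Theorem~\ref{thm:forward}.

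Now take instead an edge $1\to3$ of index $1/2$, a loop at $2$ with tail $1/x$, and an edge $2\to3$ with bounded jumps. Then $\beta(t)=\min\{1/2,e^{-t}\}$. The heaviest jump in the system determines the index only up to time $\log2$.
\end{example}

\begin{example}[\textsc{No tail index}]\label{ex:osc}
Let $d=1$ and $\pp(B>x)=1/x$ for $x\ge1$. On $[1/(n+1)!,1/n!)$, let $g$ equal $1$ for even $n$ and $2$ for odd $n$, and let $g$ vanish elsewhere. Put $\Theta_n=n!\sqrt n$. For every fixed $b>0$, the ratio $\alpha_K(b\Theta_n)/(b\Theta_n)$ tends to $1$ along even $n$ and to $2$ along odd $n$. The proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower} use $\alpha_K$ only at fixed multiples of $\Theta$, so they apply along both subsequences. For $X=Q(t)$, the ratio $\log F(\theta)/\log\theta$ thus has the limit points $e^{-t}$ and $e^{-2t}$. Hence $\log\pp(X>x)/\log x$ does not converge, and Assumption~\ref{ass:2} cannot be omitted even for bounded $g$.
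\end{example}

\section{Conclusions}\label{sec:concl}

For decay functions that are regular at the origin, Theorems~\ref{thm:finite} and~\ref{thm:main} give regular variation with an explicit index, for every Hawkes graph and all positive tail indices. Inheritance of the heaviest upstream tail is the rule above index one. From index one downwards, the formula \eqref{eq:beta} replaces it.

Two points are left open. If $\beta(t)=0$ and the decay functions are not regular at the origin, we have proved only $\pp(X>x)=x^{-o(1)}$. Also, outside the settings of Theorems~\ref{thm:finite}, \ref{thm:forward} and~\ref{thm:critical}, the slowly varying factor is given through the solution of \eqref{eq:fp} and not in closed form.

\appendix
\section{Additional Proofs}

For every $\eta>0$ and $\alpha\ge0$, we have $\hat g_e(\alpha)-\hat g_e(\alpha+1)\ge e^{-\alpha\eta}\int_0^\eta(1-e^{-s})g_e(s)\dd s$, and the integral is positive. Since also $\hat g_e\le\int_0^\infty g_e$,
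\begin{equation}\label{eq:gap}
\hat g_e(\alpha)=\theta^{o(1)}\quad\text{and}\quad\hat g_e(\alpha)-\hat g_e(\alpha+1)=\theta^{o(1)},\qquad\text{uniformly in }0\le\alpha\le C\Theta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
All internal edges have $\gamma_e\ge1$, so $\beta_j=\beta_K$ for all $j$ in a class $K$. These functions are positive, continuous and non-increasing, and by \eqref{eq:beta} they satisfy
\begin{equation}\label{eq:betaineq}
\beta_j(u)\le(\gamma_{mj}\wedge1)\beta_m(u),\qquad\beta_K(u+s)\le e^{-\rho_Ks}\beta_K(u).
\end{equation}
We treat each class $K$ after those it can reach. By \eqref{eq:psi} and \eqref{eq:betaineq}, the terms from edges leaving $K$ can be absorbed in $\theta^{b_0\beta_K(u)-o(1)}$. So only internal edges remain, and on these $\ell_e(w)=O(w)$.

Write $\rho=\rho_K$ and take $\delta=t/n$ with $\rho\delta<1$. Define $b_k=(1-\rho\delta)\min\{b_{k-1},b_0\beta_K(k\delta)\}$ for $k\ge1$. We claim that $H_j\le\theta^{b_k-o(1)}$ on $[0,k\delta]$ for $j\in K$ and $1\le k\le n$.

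Assume the corresponding bound on $[0,u_0)$, where $u_0=(k-1)\delta$; for $k=1$ this is vacuous. Put $b=b_k/(1-\rho\delta)$, $w=b\Theta$ and $\alpha=\alpha_K(w)+1=(\rho b+o(1))\Theta$. By \eqref{eq:lin}, the numbers $x_j=\sup_{u_0\le u\le k\delta}e^{-\alpha(u-u_0)}H_j(u)$ satisfy
\[
\bm x\le\theta^{b-o(1)}\bm 1+M_K(w,\alpha)\bm x .
\]
The entries of $M_K(w,\alpha)$ are $O(\Theta)$, and by \eqref{eq:gap} its spectral radius is at most $1-\theta^{o(1)}$. By Cramer's rule, the non-negative matrix $(\mathrm{Id}-M_K(w,\alpha))^{-1}$ has entries at most $\theta^{-o(1)}$. Hence $H_j\le\theta^{b-o(1)}e^{\alpha\delta}=\theta^{b_k-o(1)}$ on $[u_0,k\delta]$, which proves the claim.

By \eqref{eq:betaineq},
\[
b_k\ge\min_{1\le l\le k}b_0\beta_K(l\delta)(1-\rho\delta)^{k-l+1}\ge b_0\beta_K(k\delta)\,(1-\rho\delta)^{n+1}e^{\rho t}.
\]
Since $(1-\rho t/n)^{n+1}e^{\rho t}\to1$ and $\beta_K$ is uniformly continuous, letting $n\to\infty$ proves the first statement.

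For the last statement, note that $2\ell_e(w)\le\ell_e(3w)$ for large $w$ when $\gamma_e=1$. After doubling, the Malthusian parameter is thus at most $\alpha_K(3w)=o(w)$, and the same proof applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For $u>0$, let $b_j(u)\in[0,\infty]$ be the infimum of those $b>0$ for which $f_j\ge\theta^b$ on some fixed neighborhood of $u$, for all small $\theta$.

\emph{Step 1: crossing an edge.} If $f_m\ge\theta^b$ on $[u-2\eta,u+\eta]$, then $y_{mj}\ge\theta^b\int_0^\eta g_{mj}$ on $[u-\eta,u+\eta]$. By \eqref{eq:psi},
\begin{equation}\label{eq:cross}
b_j(u)\le(\gamma_{mj}\wedge1)\,b_m(u).
\end{equation}
So $b_j=b_K$ is constant on each class $K$. If $K$ has an internal edge with $\gamma_e<1$, then $b_K(u)<\infty$ forces $b_K(u)=0$.

\emph{Step 2: growth in a class.} Let $K$ have no such edge, and let $\rho_K\in(0,\infty]$ and $b_K(u)<\infty$. We claim that
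\begin{equation}\label{eq:grow}
b_K(u+\delta)\le e^{-\rho_K\delta}\,b_K(u)\qquad(\delta>0).
\end{equation}
Fix $0<r<\rho_K$, $b>b_K(u)$ and $0<b'<b/(1+r\delta)$. Choose $\eta>0$ such that $b-rb'(\delta+\eta)>b'$ and such that $f_j\ge\theta^b$ on $[u-\eta,u]$ for $j\in K$. Put $w=b'\Theta$ and $\alpha=rw$.

For small $\theta$ we have $\alpha+1<\alpha_K(w)$, so the irreducible matrix $M_K(w,\alpha+1)$ has Perron root larger than one. Its non-zero entries are $\theta^{o(1)}$, and hence so is the root. Following paths in $K$, we see that all entries of its right Perron vector $\bm x$, normalized to have maximum one, are $\theta^{o(1)}$ as well.

Let $G_j(s)=x_j\theta^be^{\alpha(s-u)}$ on $[u-\eta,u+\delta+\eta]$, and $G_j=0$ before $u-\eta$. Then $G_j\le\theta^{b'+c}$, and $G_j\le f_j$ on $[0,u]$. For $s\in[u,u+\delta+\eta]$, \eqref{eq:gap} gives
\[
(1-\theta^c)\,g_{mj}*G_m(s)\ge(1-\theta^c)\big(\hat g_{mj}(\alpha)-Ce^{-\alpha\eta}\big)G_m(s)\ge\hat g_{mj}(\alpha+1)\,G_m(s).
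\]
On this interval we therefore have, using \eqref{eq:lin} for the second inequality,
\[
G_j\le(1-\theta^c)\sum_{m\in K}\ell_{mj}(w)\,g_{mj}*G_m,\qquad f_j\ge(1-\theta^c)\sum_{m\in K}\ell_{mj}(w)\,g_{mj}*(f_m\wedge G_m),
\]
with the same small $c$. Subtracting, we get $(G_j-f_j)^+\le\sum_{m\in K}\ell_{mj}(w)g_{mj}*(G_m-f_m)^+$, so that $f_j\ge G_j$ by Gronwall's inequality. Thus $b_K(u+\delta)\le b-rb'\delta$. Letting $b'\uparrow b/(1+r\delta)$ and $b\downarrow b_K(u)$ gives $b_K(u+\delta)\le b_K(u)/(1+r\delta)$. Apply this on $n$ subintervals of length $\delta/n$, and let $n\to\infty$ and $r\uparrow\rho_K$. This proves \eqref{eq:grow}.

\emph{Step 3: following an optimal walk.} If $p_i>0$, then $b_i(u)\le1$ for all small $u$. If $q_i>0$ and $(i,j)$ is an edge, then $g_{ij}$ is bounded away from zero on some interval in every $(0,\delta)$, by Assumption~\ref{ass:1}(i). Hence $b_j(u)\le\gamma_{ij}\wedge1$ for some arbitrarily small $u$.

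Take a walk that attains $\beta(t)$, and a class $K$ on it with the largest $\rho_K$. We may assume that the walk has an edge and visits $K$ before its last step. Indeed, if the class of the final vertex has an internal edge, we can append a cycle. If it has none, its rate is zero; a walk of length zero is then optimal only if $\beta(t)=1$, in which case every walk is optimal.

By the above and \eqref{eq:cross}, there are arbitrarily small $u$ for which $b_K(u)$ is at most the product of the $\gamma_e\wedge1$ over the edges following this visit to $K$. If Step 2 applies to $K$, use \eqref{eq:grow} to pass to a time $u'<t$ close to $t$. Otherwise put $u'=u$. Then use \eqref{eq:cross} to return to the first vertex $j$ of the walk. For every $\varepsilon>0$ this gives $u'\in(0,t)$ with $b_j(u')<\beta(t)+\varepsilon$, and so $F(\theta)\ge c\,\theta^{\beta(t)+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
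By Karamata's theorem, $\hat g_e(\alpha)\sim k_e\Gamma(1+\sigma_e)\alpha^{-\sigma_e}$. Let $K$ have no internal edge with $\gamma_e<1$. For a simple cycle in $K$, let $n$ be its number of index-one edges and $\sigma$ the sum of its $\sigma_e$. The product of the entries of $M_K(w,rw)$ along the cycle is asymptotic to a positive constant times $r^{-\sigma}w^{n-\sigma}$.

If $n>\sigma$ for some cycle, the spectral radius tends to infinity for every $r>0$, and $\rho_K=\infty$. Otherwise all cycle products converge. The coefficients of the characteristic polynomial are polynomials in these products, so the spectral radius converges to a finite limit $s(r)$. For $r'>r$ we have $s(r')\le(r/r')^{\min_e\sigma_e}s(r)$. Hence $\alpha_K(w)/w\to\inf\{r>0:s(r)<1\}<\infty$. In the setting of the last statement of the lemma, $rM_K(w,rw)$ converges to the matrix displayed there, which identifies $\rho_K$.

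Now let $\rho_K=\infty$. By the above and \eqref{eq:psi}, there are a simple cycle in $K$ and numbers $n_e\ge0$ on its edges such that $\ell_e(w)\ge cw^{n_e}$ for large $w$, and $n=\sum n_e>\sigma=\sum\sigma_e$. (On an edge with $\gamma_e<1$, any $n_e$ will do.) Let $j$ lie on this cycle. By Steps 1 and 3 of the preceding proof, which do not use this lemma, $f_j\ge\theta^C$ on an interval $[u_1,u_2]\subset(0,t)$ that does not depend on $\theta$.

Suppose that $f_j\ge e^{-w}$ on $[u,u_2]$ with $w$ large, and put $\delta=C_0w^{-n/\sigma}$. Go backwards once around the cycle. By \eqref{eq:lin} at level $w/2$, crossing the edge $e$ multiplies the lower bound by $cw^{n_e}\delta^{\sigma_e}$ and moves the left endpoint by $\delta$. This use of \eqref{eq:lin} is valid because all the lower bounds involved are $O(w^ne^{-w})$. The total factor is at least $cC_0^\sigma$. If $C_0$ is large, we obtain $f_j\ge e^{-(w-1)}$ on $[u+d\delta,u_2]$ for all $w\ge w_0$, where $w_0$ does not depend on $\theta$.

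Enlarge $w_0$ so that $dC_0\sum_{l\ge0}(w_0+l)^{-n/\sigma}<(u_2-u_1)/2$. Iterating from $w=C\Theta$ shows that $f_j\ge e^{-w_0}$ on the right half of $[u_1,u_2]$, for all small $\theta$. Therefore $F(0+)>0$, and $\pp(X=\infty)=1-e^{-F(0+)}>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADGO} O. Amini, L. Devroye, S. Griffiths and N. Olver (2013). On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41.
\bibitem{AF} S. Asmussen and S. Foss (2018). Regular variation in a fixed-point problem for single- and multiclass branching processes and queues. \emph{Adv. Appl. Probab.} 50(A).
\bibitem{BLM} J. Baars, R. J. A. Laeven and M. Mandjes (2023). Delayed Hawkes birth-death processes. arXiv:2306.12812.
\bibitem{BCW} F. Baeriswyl, V. Chavez-Demoulin and O. Wintenberger (2023). Tail asymptotics and precise large deviations for some Poisson cluster processes. arXiv:2304.09705.
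\bibitem{BL} J. Bertoin and J.-F. Le Gall (2000). The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probab. Theory Related Fields} 117.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{BLWZ1} J. Blanchet, R. J. A. Laeven, X. Wang and B. Zwart (2025). Tail asymptotics of cluster sizes in multivariate heavy-tailed Hawkes processes. arXiv:2503.01004.
\bibitem{BLWZ2} J. Blanchet, R. J. A. Laeven, X. Wang and B. Zwart (2025). Sample path large deviations for multivariate heavy-tailed Hawkes processes and related L\'evy processes. arXiv:2504.01119.
\bibitem{D78} P. L. Davies (1978). The simple branching process: a note on convergence when the mean is infinite. \emph{J. Appl. Probab.} 15.
\bibitem{FM} C. Foucart and C. Ma (2016). Continuous-state branching processes, extremal processes and super-individuals. arXiv:1611.06178.
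\bibitem{H71} A. G. Hawkes (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58.
\bibitem{HO74} A. G. Hawkes and D. Oakes (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11.
\bibitem{KLM} R. Karim, R. J. A. Laeven and M. Mandjes (2021). Exact and asymptotic analysis of general multivariate Hawkes processes and induced population processes. arXiv:2106.03560.
\bibitem{K16} J. Komj\'athy (2016). Explosive Crump--Mode--Jagers branching processes. arXiv:1602.01657.
\bibitem{KSBM} D. Koops, M. Saxena, O. Boxma and M. Mandjes (2018). Infinite-server queues with Hawkes input. \emph{J. Appl. Probab.} 55.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23.
\bibitem{MV} M. M\"ohle and B. Vetter (2020). Asymptotics of continuous-time discrete state space branching processes for large initial state. arXiv:2002.05940.
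\bibitem{O88} Y. Ogata (1988). Statistical models for earthquake occurrences and residual analysis for point processes. \emph{J. Amer. Statist. Assoc.} 83.
\bibitem{SH} D. Sornette and A. Helmstetter (2002). Occurrence of finite-time singularities in epidemic models of rupture, earthquakes, and starquakes. \emph{Phys. Rev. Lett.} 89.
\end{thebibliography}

\end{document}
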